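# A short proof of the competitive ratio for online Euclidean spanners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhore, Filtser, Khodabandeh and Tóth gave an online $(1+\varepsilon)$-spanner algorithm in the plane with competitive ratio $O(\varepsilon^{-3/2}\log\varepsilon^{-1}\log n)$. We give a short, self-contained proof of this theorem for the same algorithm. The weight bound comes from one triangle inequality, a sorting of points within strips, and a harmonic sum. Small changes to the proof replace $\log\varepsilon^{-1}$ by its square root and improve the known ratio in every dimension $d\ge3$.

## 1. Introduction

Points arrive one at a time. An online $(1+\varepsilon)$-spanner algorithm may add edges but never remove them. After each arrival, its graph $G$ must join every two points $p,q$ by a path of length $d_G(p,q)\le(1+\varepsilon)|pq|$.

Throughout, $0<\varepsilon\le1$, and $S$ is the set of the $n\ge2$ distinct points seen so far. We write $w(G)$ for the total edge length of $G$, and $\mathrm{OPT}$ for the least weight of a $(1+\varepsilon)$-spanner of $S$. The competitive ratio is the worst-case value of $w(G)/\mathrm{OPT}$.

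**Known results.** The ratio $O_d(\varepsilon^{-d-1}\log n)$ in $\mathbb R^d$ follows from work of Gao, Guibas and Nguyen [6]; see Bhore and Tóth [2]. The latter also proved a lower bound of $\Omega(\varepsilon^{-1}\log n/\log\varepsilon^{-1})$, already on the line. The best upper bounds we know of are for the algorithm $\mathrm{ALG}_1$ of Bhore, Filtser, Khodabandeh and Tóth [1]. They prove the ratio $O_d(\varepsilon^{-d}\log n)$ by comparison with a minimum spanning tree. That comparison must lose a factor $\Omega_d(\varepsilon^{-d})$, even offline [7]. Their main result passes this barrier in the plane.

**Theorem 1** ([1]). *In the plane, $\mathrm{ALG}_1$ maintains a $(1+\varepsilon)$-spanner $G$ with*
$$w(G)=O\big(\varepsilon^{-3/2}\log(2/\varepsilon)\log n\big)\cdot\mathrm{OPT}$$
*and with $O(\varepsilon^{-1}\log(2/\varepsilon)\,n)$ edges.*

**What is new.** Our main contribution is a simpler proof of Theorem 1. Like [1], we charge the algorithm's edges to nearly parallel edges of the optimal spanner, an idea due to Bhore and Tóth [2, 3]. The difficulty is to bound the overlap of the charges.

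The proof in [1] (we refer to the arXiv version) is the only earlier one we know. It groups edges into wider cones and charges each group to the path leading to the nearest point in its cone. Three geometric lemmas locate these paths. Bounding their overlap then takes a third family of cones, a dyadic classification of distances, and an estimate for the boundary length of a union of empty triangles. Very close neighbours form a separate case, handled with the minimum spanning tree.

We charge to a different path. We cut the plane into strips and stop each point's charge at a suitable successor in its own strip. The overlap within a strip is then bounded by construction, and the strip $j$ steps away contributes in proportion to $1/j$. The three geometric lemmas become one inequality, and the other steps just listed disappear. We also count the edges without compressed quadtrees.

Sections 2–4 contain the whole proof and use no outside results. Section 5, which is not needed for Theorem 1, adapts the argument to give two bounds that appear to be new.

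**Theorem 2.** *The competitive ratio of $\mathrm{ALG}_1$ is*

*(a) $O\big(\varepsilon^{-3/2}\sqrt{\log(2/\varepsilon)}\,\log n\big)$ in the plane;*

*(b) $O_d(\varepsilon^{1/2-d}\log n)$ in $\mathbb R^d$, for every $d\ge3$.*

## 2. The algorithm and its stretch

Put
$$\delta=\sqrt\varepsilon,\qquad R=24/\varepsilon,\qquad k=\lceil8\pi/\varepsilon\rceil .$$
Partition the directions of the plane into $k$ equal cones. Each has angle at most $\varepsilon/4$.

Fix nested square grids, one for each *level* $\ell\in\mathbb Z$, whose half-open cells have diameter $2^\ell$. The first point to arrive in a cell is its *representative*. Let $P_\ell$ be the set of representatives at level $\ell$. Then $P_{\ell+1}\subseteq P_\ell$.

> **$\mathrm{ALG}_1$.** When $p$ arrives, do the following for every level $\ell$ with $p\in P_\ell$ and every cone $C$. Find the nearest earlier point $q\in P_\ell$ in $p+C$, breaking ties by arrival time. If $q$ exists and $|pq|<R2^\ell$, add the edge $pq$.

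We call $p$ the *tail* of this edge. This is the algorithm of [1], with the grids, the cone angle and the tie-breaking rule made explicit.

The stretch bound follows from two standard inductions on distance, over the finitely many pairs in $S$ (compare [4] and [5]). In both, a pair of equal points is trivial.

**(i)** *If $p,q\in P_\ell$ and $|pq|<R2^\ell$, then $d_G(p,q)\le t|pq|$, where $t=(1-\varepsilon/4)^{-1}\le1+\varepsilon/3$.*

Say $p$ arrived after $q$. Then $p$ received an edge $pq'$ in the cone containing $q$, with $q'\in P_\ell$ and $|pq'|\le|pq|$. Rotating $q'$ about $p$ onto the segment $pq$ moves it by at most $\frac\varepsilon4|pq'|$. Hence $|q'q|\le|pq|-|pq'|/t$. By induction, $d_G(p,q)\le|pq'|+t|q'q|\le t|pq|$.

**(ii)** *For all $a,b\in S$, we have $d_G(a,b)\le(1+\varepsilon)|ab|$.*

Choose $r=2^\ell$ with $10r\le\varepsilon|ab|<20r$. Let $p,q\in P_\ell$ represent the cells of $a,b$. Then $|ap|,|qb|\le r<|ab|$ and $|pq|\le|ab|+2r<Rr$. Induction and (i) give
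$$d_G(a,b)\le2(1+\varepsilon)r+\big(1+\tfrac\varepsilon3\big)(|ab|+2r)\le\big(1+\tfrac\varepsilon3\big)|ab|+\tfrac{20}3r\le(1+\varepsilon)|ab| .$$

## 3. The weight

Let $H$ be a $(1+\varepsilon)$-spanner of $S$ of weight $\mathrm{OPT}$. Fix a cone $C$, and take coordinates $(x,y)$ in which its bisector is the positive $x$-axis. Let $H_C$ be the set of edges of $H$ whose absolute slope is at most $6\delta$.

Call a pair $(a,b)$ of points of $S$ *flat, of width $D$*, if
$$D=x(b)-x(a)>0\qquad\text{and}\qquad|y(b)-y(a)|\le\delta D .$$
The first lemma is a variant of the observation in [3] that a nearly shortest path is mostly nearly parallel to its chord.

**Lemma 3.** *If $(a,b)$ is flat of width $D$, then $H_C$ has length at least $D/2$ inside the box*
$$B(a,b)=\{z:\ x(a)\le x(z)<x(b),\ \ |y(z)-y(a)|\le3\delta D\}.$$

*Proof.* Let $(\xi_i,\eta_i)$ be the edge vectors of a shortest path from $a$ to $b$ in $H$. Let $V=\sum_i|\eta_i|$ be its total vertical movement. The vectors $(\xi_i,|\eta_i|)$ sum to $(D,V)$, so the triangle inequality gives
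$$\sqrt{D^2+V^2}\le d_H(a,b)\le(1+\varepsilon)|ab|\le(1+\varepsilon)^{3/2}D .$$
Thus $V^2\le7\varepsilon D^2$, and $V\le3\delta D$.

In particular, the path stays within vertical distance $3\delta D$ of $a$. Its part inside the box therefore projects onto all of $[x(a),x(b))$. Its edges outside $H_C$ have total horizontal extent at most $V/(6\delta)\le D/2$. Edges of $H_C$ cover the rest. ∎

The next lemma is the main step.

**Lemma 4.** *The edges chosen at one level $\ell$ in the cone $C$ have total weight $O(\varepsilon^{-1}\log(2/\varepsilon))\cdot w(H_C)$.*

*Proof.* Scale so that $2^\ell=1$. The edges in question have distinct tails. Write $pq_p$ for the edge with tail $p$. Then $|pq_p|<R$, and $(p,q_p)$ is flat because $\tan(\varepsilon/8)\le\delta$.

*Successors.* A closed rectangle of width $1/\delta$ and height $1$ contains at most $m=\lfloor18/\delta\rfloor$ points of $P_\ell$. Indeed, their cells have area $1/2$ each and lie in a rectangle of area $3(1/\delta+2)\le9/\delta$.

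Cut the plane into half-open horizontal strips of height $1$. List the tails in each strip by increasing $x$, breaking ties arbitrarily. Let $p^+$ be the tail $m$ places after $p$ in its list, if there is one. The rectangle bound gives $x(p^+)-x(p)>1/\delta$, so $(p,p^+)$ is flat too.

Let $p^*=p^+$ if $p^+$ exists and $x(p^+)<x(q_p)$. Otherwise let $p^*=q_p$. The pair $(p,p^*)$ is flat, and its width $D_p$ satisfies
$$D_p\le R,\qquad |pq_p|/D_p\le\delta R. \tag{1}$$
For the second inequality, use $D_p>1/\delta$ if $p^*=p^+$, and $|pq_p|\le\sqrt2D_p$ if $p^*=q_p$.

*Charging.* Spread the weight $|pq_p|$ uniformly over the part of $H_C$ inside $B(p,p^*)$. By Lemma 3, the charge per unit length is $\rho_p\le2|pq_p|/D_p$. Fix a point $z$ on an edge of $H_C$. Number the strips consecutively so that $z$ lies in strip $0$.

At most $m$ tails in each strip charge $z$. Indeed, if $p$ charges $z$, then $x(p)\le x(z)$, while $p^+$ either does not exist or has $x(p^+)>x(z)$. So $p$ is one of the last $m$ tails in its list with $x\le x(z)$.

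If a tail $p$ in strip $j$ charges $z$, then $|j|\le1+3\delta D_p$. By (1), this gives $|j|\le1+3\delta R$ and
$$(|j|+1)\,\rho_p\le(2+3\delta D_p)\,\frac{2|pq_p|}{D_p}\le10\,\delta R .$$
The total charge per unit length at $z$ is therefore at most
$$m\sum_{|j|\le1+3\delta R}\frac{10\,\delta R}{|j|+1}=O\big(m\delta R\log(2/\varepsilon)\big). \tag{2}$$
Since $m\delta R=O(\varepsilon^{-1})$, integrating over $H_C$ proves the lemma. ∎

**Summing over cones.** An edge of $H$ belongs to $H_C$ only if its line makes an angle at most $6\delta$ with the bisector of $C$. This happens for $O(\delta k)=O(\varepsilon^{-1/2})$ cones. By Lemma 4, each level has weight
$$O\big(\varepsilon^{-3/2}\log(2/\varepsilon)\big)\cdot\mathrm{OPT}.$$

**Summing over levels.** Let $\Delta=\operatorname{diam}S$, so that $\Delta\le\mathrm{OPT}$.

- The levels with $2^\ell<\Delta/n^2$ together give fewer than $n^2$ distinct edges, each shorter than $R\Delta/n^2$. Their weight is at most $R\cdot\mathrm{OPT}$.
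- If $2^\ell>2\Delta$, then $S$ meets at most four cells. Since the sets $P_\ell$ are nested, all these levels together use at most four points and six edges. Their weight is at most $6\cdot\mathrm{OPT}$.

Only $O(\log n)$ levels remain. This proves the weight bound of Theorem 1.

## 4. The number of edges

Let $h=\lceil\log_2(2R)\rceil$. Set aside the at most six edges chosen at levels with $2^\ell>2\Delta$. For any other edge $pq$, with tail $p$, let $\ell$ be the highest level at which it is chosen.

Suppose $p\notin P_{\ell+h}$. Each point $p$ lies in $P_\ell\setminus P_{\ell+h}$ for at most $h$ values of $\ell$, and chooses at most $k$ edges at each. So there are at most $khn$ such edges.

Suppose $p\in P_{\ell+h}$. Then $q\notin P_{\ell+1}$, since otherwise $p$ would choose $q$ again at level $\ell+1$. Thus $q$ determines $\ell$. Moreover, $|pq|<R2^\ell$ is less than the side of a cell at level $\ell+h$. So $p$ represents the cell containing $q$ at that level or one of its eight neighbours. There are at most $9n$ such edges.

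The total is at most $khn+9n+6=O(\varepsilon^{-1}\log(2/\varepsilon)\,n)$. This completes the proof of Theorem 1. ∎

## 5. Two improvements

### Proof of Theorem 2(a)

Put $\Lambda=\ln(e/\varepsilon)$ and $\theta=\delta\sqrt\Lambda$, so that $\delta\le\theta\le1$. Repeat the proof of Lemma 4 with the smaller step $m=\lfloor18/\theta\rfloor$. The rectangle bound now gives $x(p^+)-x(p)>1/\theta$. Define $p^*$ and $D_p=x(p^*)-x(p)$ as before, and split the tails into two groups.

*Tails with $D_p\ge1/\delta$.* The pair $(p,p^*)$ is still flat and (1) still holds, so (2) applies. Summed over the cones, the edges of these tails weigh
$$O(\delta k\cdot m\delta R\Lambda)\cdot\mathrm{OPT}=O(R\Lambda/\theta)\cdot\mathrm{OPT}.$$

*Tails with $D_p<1/\delta$.* Put $\tau=\min(\theta,1/D_p)\in[\delta,1]$. The segment $pp^*$ has absolute slope at most $\tau$: the slope is at most $\delta$ if $p^*=q_p$, and at most $1/D_p<\theta$ if $p^*=p^+$.

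Since $H$ is also a $(1+\tau^2)$-spanner, Lemma 3 applies with $\tau$ in place of $\delta$. It finds length at least $D_p/2$ on edges of absolute slope at most $6\theta$, in a box of half-height $3\tau D_p\le3$. Spread $|pq_p|$ over this length. The charge per unit length is at most $2|pq_p|/D_p\le2\theta R$.

A point $z$ is charged from at most seven strips, and by at most $m$ tails in each. So it receives $O(m\theta R)=O(R)$ per unit length. Each edge of $H$ is charged for $O(\theta k)$ cones. The edges of these tails therefore weigh $O(R\theta k)\cdot\mathrm{OPT}$.

Both bounds are $O(\varepsilon^{-3/2}\sqrt\Lambda)\cdot\mathrm{OPT}$. Summing over levels as in Section 3 finishes the proof. ∎

### Proof of Theorem 2(b)

In $\mathbb R^d$, the cells are cubes of diameter $2^\ell$. For the axes of the cones, take a maximal set of unit vectors with pairwise angles greater than $\varepsilon/8$, and assign each direction to a nearest axis. Every direction is within angle $\varepsilon/8$ of its axis, so the stretch proof is unchanged. Comparing areas of spherical caps shows that at most
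$$O_d\big((\delta/\varepsilon)^{d-1}\big)=O_d(\delta^{1-d})$$
axes lie within angle $6\delta$ of a given line.

Fix a cone, and use coordinates $(x,y)\in\mathbb R\times\mathbb R^{d-1}$ with $x$ along its axis. The absolute slope of a vector $(\xi,\eta)$ is now $|\eta|/|\xi|$. Lemma 3 and its proof hold verbatim.

In Lemma 4, replace the strips by the prisms $\mathbb R\times Q$, where $Q$ ranges over a grid of half-open cubes of side $1/d$ in $\mathbb R^{d-1}$. Each $Q$ has diameter at most $1$. By volume, a piece of a prism of length $1/\delta$ contains at most $m=O_d(1/\delta)$ points of $P_\ell$. With this $m$, the pairs $(p,p^*)$ are flat, (1) holds, and at most $m$ tails in each prism charge a given point $z$.

Index the prisms by their offset $j\in\mathbb Z^{d-1}$ from the one containing $z$. If a tail $p$ in prism $j$ charges $z$, then $\|j\|_\infty\le1+3d\,\delta D_p$. As before, $\rho_p=O_d\big(\delta R/(\|j\|_\infty+1)\big)$.

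There are $O_d(i^{d-2})$ prisms with $\|j\|_\infty+1=i$. For $d\ge3$, the bound (2) thus becomes
$$O_d(m\delta R)\sum_{1\le i\le2+3d\delta R}i^{\,d-3}=O_d(\delta^{-2}\cdot\delta^{2-d})=O_d(\delta^{-d}).$$
Summing over cones, each level weighs $O_d(\delta^{1-2d})\cdot\mathrm{OPT}=O_d(\varepsilon^{1/2-d})\cdot\mathrm{OPT}$.

The levels with $2^\ell<\Delta/n^2$ again weigh at most $R\cdot\mathrm{OPT}$ in total. Those with $2^\ell>d\Delta$ together use at most $2^d$ points, and so weigh $O_d(\mathrm{OPT})$. There are $O_d(\log n)$ other levels. ∎
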